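# A short proof of asymptotic normality for semiparametric GEE estimators in partially linear single-index models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Chen, Li, Liang and Wang (2015) on semiparametric generalized estimating equations (GEE) for sparse and dense longitudinal data. Given the covariates, the estimating function is a quadratic polynomial in the errors. One envelope for the local linear weights and one decoupling lemma then give its expansion. Read literally, the original statement needs a rule for choosing the root and two conditions that it leaves unstated. We supply these and show by counterexamples that they cannot be omitted.

## 1. Introduction

Let subject $i=1,\dots,n$ contribute $m_i$ observations from the partially linear single-index model

$$Y_{ij}=Z_{ij}^\top\beta_0+\eta(X_{ij}^\top\theta_0)+e_{ij},\qquad j=1,\dots,m_i,\tag{1.1}$$

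where $\beta_0\in\mathbb R^d$, $\theta_0$ is a unit vector in $\mathbb R^p$, and the link $\eta$ is unknown. Errors from the same subject may be dependent. For independent data, the model goes back to Carroll et al. (1997).

Chen, Li, Liang and Wang (2015), henceforth CLLW, combined local linear smoothing with GEE. Their Theorem 1 gives asymptotic normality of the parameter estimators whether the $m_i$ are bounded or diverge. Their argument expands the link estimator uniformly with the help of three supplementary lemmas, and refers to the literature for consistency. Li, Lai and Lian (2014) obtain asymptotically normal roots of essentially the same equations for bounded $m_i$ and errors with four moments. Zhang et al. (2026) study a spline version, also for bounded $m_i$.

Our proof of the CLLW theorem rests on three observations. First, local linear fitting reproduces linear functions, so the residuals and estimated slopes satisfy exact identities. Second, near $\theta_0$ the smoothing weights and their derivatives have a common envelope. Third, every remainder that must be controlled uniformly is linear or quadratic in the errors, and a single lemma bounds them all. We need no expansion of kernel moments, no truncation and no preliminary consistency proof. Boundary and interior points, and sparse and dense data, are treated together.

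The tools are classical. The use of smoother matrices and of a product of smoothing biases follows Speckman (1988). Conditioning in place of sample splitting appears in Forrester et al. (2003). Decoupling by a random subset is as in Vershynin (2018, Section 6.1), and the fixed point argument is that of Aitchison and Silvey (1958).

Section 2 defines the estimator, Section 3 states the results, and Section 4 concludes. The assumptions, proofs and counterexamples are in Appendices A, B and C, respectively.

## 2. Estimation methodology

Number the $T=\sum_i m_i$ observations by $a,b$. Write $i(a)$ for the subject of observation $a$, and put $w_a=1/(nm_{i(a)})$. Stack the data into $Y,Z,X,e$. Let $W=\operatorname{diag}(W_1,\dots,W_n)$ contain the inverse working covariance matrices, and put $v=We$.

For a kernel $K$ and bandwidth $h$, let $t_{ab}=(X_b-X_a)^\top\theta/h$. The local linear level and slope smoothers $S$ and $\dot S$ are the $T\times T$ matrices defined by

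$$\begin{pmatrix}S_{ab}\\ h\dot S_{ab}\end{pmatrix}=A_a^{-1}\frac{w_b}{h}K(t_{ab})\begin{pmatrix}1\\ t_{ab}\end{pmatrix},\qquad A_a=\sum_b\frac{w_b}{h}K(t_{ab})\begin{pmatrix}1&t_{ab}\\ t_{ab}&t_{ab}^2\end{pmatrix}.\tag{2.1}$$

Put $\gamma=(\beta^\top,\theta^\top)^\top$, $R=I-S$ and $\hat D=\operatorname{diag}\{\dot S(Y-Z\beta)\}$. The estimating equation of CLLW is

$$G(\gamma):=\hat\Lambda^\top WR(Y-Z\beta)=0,\qquad \hat\Lambda=(RZ,\ \hat DRX).\tag{2.2}$$

From a root $(\hat\beta,\hat\theta_1)$, they form $\hat\theta=\hat\theta_1/|\hat\theta_1|$ and $\hat\gamma=(\hat\beta^\top,\hat\theta^\top)^\top$.

Since $RX\theta=0$, we have identically

$$(0^\top,\theta^\top)G(\gamma)=0.\tag{2.3}$$

Thus one equation is redundant. The length of $\theta$ merely rescales the bandwidth, and it is natural to take $|\hat\theta_1|=1$.

## 3. Theoretical properties

Let $U_a=X_a^\top\theta_0$, $D_a=\dot\eta(U_a)$ and $D=\operatorname{diag}(D_a)$. Define

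$$\zeta=(Z,X),\qquad \rho(u)=E[\zeta_a\mid U_a=u],\qquad \xi=\zeta-\rho(U)=(\xi^Z,\xi^X),\qquad \Lambda=(\xi^Z,D\xi^X).$$

Let $(\theta_0,B_0)$ be an orthogonal matrix and $J=\operatorname{diag}(I_d,B_0)$. As in CLLW, suppose that for some $\omega_n\to\infty$,

$$\omega_n^{-1}\Lambda^\top W\Lambda\xrightarrow{P}\Omega_0,\qquad \omega_n^{-1}\operatorname{Var}(\Lambda^\top v)\to\Omega_1,\qquad J^\top\Omega_0J\ \text{is positive definite}.\tag{3.1}$$

Write $\Omega_0^+=J(J^\top\Omega_0J)^{-1}J^\top$.

**Theorem 1.** *Let Assumptions 1–6 in Appendix A and (3.1) hold.*

(i) *With probability tending to one, (2.2) has a root with $|\hat\theta_1|=1$ and $|\hat\gamma-\gamma_0|\le 2T^{-2/5}=o(h)$.*

(ii) *Every sequence of roots with $|\hat\theta_1|=1$ and $\hat\gamma-\gamma_0=o_P(h)$ satisfies*

$$\omega_n^{1/2}(\hat\gamma-\gamma_0)\xrightarrow{d}N(0,\Omega_0^+\Omega_1\Omega_0^+).\tag{3.2}$$

**Remark 1.** Conclusion (3.2) is that of Theorem 1 in CLLW. Since (3.2) itself implies $\hat\gamma-\gamma_0=o_P(h)$, part (ii) identifies exactly the unit-length roots for which it holds. If the unit-length root is unique up to the sign of $\theta$, no selection is needed. The further condition (3.3) of CLLW is not used.

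The root may also be chosen more freely.

**Theorem 2.** *Under the conditions of Theorem 1, consider roots for which $|\hat\theta_1|$ lies in a fixed compact subinterval of $(0,\infty)$ with probability tending to one. Then (3.2) holds if either*

(i) *$\hat\gamma-\gamma_0=o_P(h)$, or*

(ii) *$\hat\gamma-\gamma_0=o_P(1)$ and Assumption 7 holds.*

**Remark 2.** Assumptions 1–5 are implied by those of CLLW, read as in Remark 3. Assumption 6 is not on their list. Its first part holds whenever the working variances are bounded. Its second part asks of $E[X_a\mid U_a]$ what they ask of $E[Z_a\mid U_a]$. The next result shows that the literal statement requires such repairs.

**Proposition 1.** *There are models satisfying all the stated hypotheses of Theorem 1 in CLLW in which, respectively:*

(a) *Assumption 6 holds, but some sequence of unit-length roots violates (3.2), whatever sign is given to $\hat\theta$;*

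(b) *Assumption 6(ii) holds, but every sequence of unit-length roots violates (3.2);*

(c) *Assumption 6(i) holds, but every sequence of unit-length roots violates (3.2).*

## 4. Conclusions and discussions

The proof shows where the growth conditions enter. The bound $h\gg T^{-1/3}$ controls the estimated slope, and $\max_i m_i\ll T^{1/4}$ absorbs the dependence within subjects. The upper bound on $h$ is used only through $Th^8\to0$, which is weaker than the condition of CLLW.

Theorem 1 needs smoothness only in the direction $\theta_0$. We do not know whether Assumption 7 can be removed from Theorem 2(ii).

## Appendix A: Regularity conditions

Put $M=\max_i m_i$, $N=n^2/\sum_i m_i^{-1}$ and $q=2+\delta$ for some $\delta>0$.

**Assumption 1.** $K$ is a symmetric, continuously differentiable probability density with compact support.

**Assumption 2.** The $(Z_a,X_a)$ are i.i.d., $X_a$ is bounded, and $E|Z_a|^q<\infty$. The pairs $(W_i,e_i)$ are independent of one another and of the covariates, and $E[e_i\mid W_i]=0$. The quantities $E|e_a|^q$, $\|W_i\|_{\rm op}$ and $Ev_a^2$ are uniformly bounded.

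**Assumption 3.** The support $\mathcal I$ of $U_a$ is a compact interval, on which its density lies between two positive constants. The function $E[Z_a\mid U_a=u]$ has a bounded second derivative.

**Assumption 4.** $\eta$ is twice continuously differentiable.

**Assumption 5.**

$$\omega_nh^6\to0,\qquad \frac{Nh^3}{\log n}\to\infty,\qquad \frac{T^{2/q}N\log n}{n^2h}\to0,\qquad M^4=o(\omega_n).$$

**Assumption 6.** (i) $T=O(\omega_n)$. (ii) $E[X_a\mid U_a=u]$ has a bounded second derivative.

**Remark 3.** We read the moment bounds of CLLW as uniform, and their positivity condition as holding on the support of the index, an interval. Their eigenvalue condition gives $Ev_a^2\le C$. Their $N_n(h)$ equals $n^2/(Nh)$.

Assumption 6(i) holds if the diagonal entries of $W_i^{-1}$ are bounded. Indeed, then $(W_i)_{aa}\ge1/(W_i^{-1})_{aa}\ge c$. The independent variables $\operatorname{tr}(\Lambda_i^\top W_i\Lambda_i)$ therefore have means at least $cm_i$, and their $(q/2)$th moments are at most $Cm_i^{q/2}$. As $M=o(T)$, the weak law of large numbers shows that their sum exceeds $cT/2$ with probability tending to one. Now use (3.1).

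The last assumption is used only in Theorem 2(ii).

**Assumption 7.** Uniformly over unit vectors $\theta$ near $\theta_0$, the following hold. The index $X_a^\top\theta$ satisfies the density condition of Assumption 3. The regressions of $Z_a$, $X_a$ and $Y_a$ on $X_a^\top\theta$ are bounded together with their first two derivatives. Finally, $E[|Z_a|^2\mid X_a^\top\theta]$ is bounded.

## Appendix B: Proofs of the main results

For arrays with $T$ rows, $\|\cdot\|$ is the Frobenius norm and $\|\cdot\|_\infty$ is the largest absolute entry. A subscript $0$ on an estimated quantity denotes evaluation at $\gamma_0$. We write $E_*$ for expectation given the covariates.

By (3.1) and Assumption 2, $\omega_n=O(T)$, so $\omega_n\asymp T$. From $M^4=o(T)$ and $T\le nM$ we get $T=o(n^{4/3})$. Also $n\le N\le T$, so $\sqrt T=o(N^{2/3})$. With $\kappa^2=(Nh)^{-1}+n^{-1}$, Assumption 5 therefore gives

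$$\begin{gathered}T^{-1/3}\ll h\ll T^{-1/6},\qquad nh^2\gg n^{1/9},\qquad \sqrt T(h^4+\kappa^2)\to0,\\ \kappa\sqrt{\log n}+\frac{T^{1/q}\log n}{nh}=o(h).\end{gathered}\tag{B.1}$$

We use one general maximal inequality (Chernozhukov, Chetverikov and Kato, 2015, Lemma 8). For independent centered random vectors $V_i\in\mathbb R^k$, $k\ge2$,

$$E\max_j\Big|\sum_iV_{ij}\Big|\le C\sqrt{\log k}\,\max_j\Big(\sum_iEV_{ij}^2\Big)^{1/2}+C\log k\,\Big(E\max_{i,j}V_{ij}^2\Big)^{1/2}.\tag{B.2}$$

### B.1. Two lemmas

Write $\Delta=\gamma-\gamma_0=(\Delta_\beta^\top,\Delta_\theta^\top)^\top$. Fix any nonrandom $\epsilon_n\to0$, and let $\mathcal N=\{\gamma:|\Delta|\le\epsilon_nh\}$. Choose $C_0$ so that $K(t)=0$ for $|t|\ge C_0-1$, and define

$$P_{ab}=\frac{w_b}{h}\mathbf 1\{|U_a-U_b|\le C_0h\},\qquad P_{a[i]}=\sum_{b:\,i(b)=i}P_{ab}\le\frac1{nh}.$$

**Lemma 1.** *There is an event $\mathcal D$, determined by $U$, with $P(\mathcal D^c)\le Ch^{-1}e^{-cnh^2}$, on which, for large $n$, all $a,b$ and all $\gamma\in\mathcal N$,*

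$$\sum_iP_{a[i]}\le C,\qquad \sum_iP_{a[i]}^2\le C\kappa^2,\tag{B.3}$$

$$|S_{ab}|+h|\dot S_{ab}|+h|\nabla_\theta S_{ab}|+h^2|\nabla_\theta\dot S_{ab}|\le CP_{ab}.\tag{B.4}$$

*Proof.* Divide $\mathcal I$ into equal cells whose length is a small multiple of $h$. For a given cell, let $\pi_i\in[0,1]$ be the fraction of the indices $U_a$ of subject $i$ that fall in it. The $\pi_i$ are independent, $E\pi_i\asymp h$, and $E\pi_i^2\le C(h/m_i+h^2)$. Chernoff's bound and a union bound give an event $\mathcal D$ of the stated probability on which every cell satisfies

$$\sum_i\pi_i\asymp nh,\qquad \sum_i\pi_i^2\le Cn^2h^2\kappa^2.$$

Each window $|u-U_a|\le C_0h$ meets boundedly many cells, so (B.3) follows.

Choose $[t_1,t_2]\subset(0,\infty)$ on which $K\ge c$. One of the intervals $U_a\pm h[t_1,t_2]$ lies in $\mathcal I$, and its middle half contains two nonadjacent cells. On $\mathcal N$ we have $t_{ab}=(U_b-U_a)/h+o(1)$ uniformly. These cells thus supply two separated groups of points $t_{ab}$ with $K(t_{ab})\ge c$, each of $w$-mass at least $ch$. Hence $A_a\succeq cI_2$. Since $|\nabla_\theta t_{ab}|\le C/h$, (B.4) follows from (2.1) and (B.3). ∎

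From now on we work on $\mathcal D$.

**Lemma 2.** *Let $t$ range over a set of at most $T^C$ elements. Let the matrices $H(t)$ and the vectors $x(t)$ and $y\ge0$ be functions of the covariates.*

(a) *If $|H_{ab}(t)|\le P_{ab}$, then $E_*\max_t\|H(t)e\|_\infty=o(h)$, with a nonrandom bound.*

(b) *Say that $f(t)=x(t)+h^{-1}H(t)e$ is dominated by $y$ if $|x_a(t)|\le y_a$ and $|H_{ab}(t)|\le y_aP_{ab}$. In that case,*

$$\max_t\|f(t)\|=O_P(\|y\|),\qquad \max_t|v^\top f(t)|=o_P(T^{1/6}\|y\|).$$

*Proof.* (a) The contribution of subject $i$ to $(He)_a$ has conditional variance at most $CP_{a[i]}^2$ and absolute value at most $\|e\|_\infty/(nh)$. Since $E\|e\|_\infty^2\le CT^{2/q}$, the claim follows from (B.2), (B.3) and (B.1).

(b) The first bound follows from (a). For the second, let $I$ be a set of subjects, and let $u(t)$ be fixed vectors with $|u_a(t)|\le\bar u_a$. Then $|v_i^\top u_i(t)|\le\|v_i\|\|\bar u_i\|$ and $E\|v_i\|^2\le CM$. So (B.2) gives

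$$E\max_t\Big|\sum_{i\in I}v_i^\top u_i(t)\Big|\le C\sqrt M\log n\,\|\bar u\|.\tag{B.5}$$

Applied conditionally, this bounds $v^\top x(t)$.

Next, let $e^I$ be $e$ with the subjects in $I$ set to zero. The part of $v^\top He$ that pairs different subjects is four times the average of

$$\sum_{i\in I}v_i^\top(He^I)_i$$

over all subsets $I$. By (a), $|h^{-1}(H(t)e^I)_a|\le\mu_Iy_a$, where $\mu_I$ depends only on the covariates and $e^I$, and $E_*\mu_I\le1$. Condition on these and apply (B.5). The expected maximum of this part of $v^\top f$ is again at most $C\sqrt M\log n\,\|y\|$.

The part of $v^\top f$ that pairs observations of the same subject has $E_*$-expected maximum at most

$$\frac Ch\sum_ay_aP_{a[i(a)]}\le\frac Ch\|y\|\Big(\sum_aP_{a[i(a)]}^2\Big)^{1/2}.$$

A binomial second moment gives $EP_{a[i(a)]}^2\le C(w_a^2/h^2+n^{-2})$. Since $\sum_aw_a^2=1/N$, the sum over $a$ is at most

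$$C\{(Nh^2)^{-1}+T/n^2\}=O(h+Mh^2).$$

Altogether, $\max_t|v^\top f(t)|=O_P\{(\sqrt M\log n+h^{-1/2})\|y\|\}$. The factor in parentheses is $o(T^{1/6})$. ∎

### B.2. Proof of Theorem 1

We show that, uniformly on $\mathcal N$,

$$G(\gamma)=\Lambda^\top v-\Lambda^\top W\Lambda\Delta+o_P(\sqrt T+T|\Delta|).\tag{B.6}$$

By (B.4), $G$ is Lipschitz on $\mathcal N$ with constant $O_P\{Th^{-2}(1+\|Z\|_\infty+\|e\|_\infty)^2\}=O_P(T^3)$. It therefore suffices to let $\gamma$ range over a $T^{-3}$-net containing $\gamma_0$, to which Lemma 2 applies.

**Step 1: Exact identities.** Put

$$Q_{ab}=\eta(U_b)-\eta(U_a)-D_a(U_b-U_a),\qquad \tau_a=\sum_bS_{ab}Q_{ab},\qquad \dot\tau_a=\sum_b\dot S_{ab}Q_{ab}.$$

For every $a$,

$$Y_b-Z_b^\top\beta=\eta(U_a)+D_a(X_b-X_a)^\top(\theta-\Delta_\theta)+Q_{ab}-Z_b^\top\Delta_\beta+e_b.$$

The local linear fit reproduces affine functions of $X_b^\top\theta$. Hence

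$$R(Y-Z\beta)=e-s-\tilde\Lambda\Delta,\qquad s=Se+\tau,\qquad \tilde\Lambda=(RZ,DRX),\tag{B.7}$$

$$\hat D_a=D_a+\dot\tau_a-(\dot SZ\Delta_\beta)_a-D_a(\dot SX\Delta_\theta)_a+(\dot Se)_a.\tag{B.8}$$

Note that $Q_{ab}$ does not depend on $\gamma$, and that $|Q_{ab}|\le Ch^2$ when $P_{ab}\ne0$. Apply (B.4), and Lemma 2(a) to $S_0$, $h\dot S_0$ and $h(S-S_0)/|\Delta|$. This gives

$$\|s_0\|_\infty=o_P(h),\qquad \|\hat D_0-D\|_\infty=o_P(1),\qquad \|s-s_0\|_\infty=o_P(|\Delta|).\tag{B.9}$$

**Step 2: The value at $\gamma_0$.** Write $R_0\zeta=\xi+g$, where $g=R_0\rho(U)-S_0\xi$. Taylor's formula gives $\|R_0\rho(U)\|_\infty\le Ch^2$. Given $U$, the rows of $\xi$ are independent and centered. With $\sigma_a^2=E[|\xi_a|^2\mid U_a]$,

$$E\,\mathbf 1_{\mathcal D}\|S_0\xi\|^2\le C\sum_{a,b}E(P_{ab}^2\sigma_b^2)\le\frac{CT}{Nh}.$$

Moreover, $E_*\|S_0e\|^2\le CT\kappa^2$ by (B.3). Thus

$$\|g\|^2+\|s_0\|^2=O_P\{T(h^4+\kappa^2)\}=o_P(\sqrt T).\tag{B.10}$$

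Consider one of the last $p$ coordinates of $G(\gamma_0)-\Lambda^\top v$, and let $\xi_a,g_a$ denote entries of the corresponding columns. For the first $d$ coordinates, replace $\hat D_{0a}$ and $D_a$ by $1$. The coordinate equals

$$\sum_a\hat D_{0a}g_av_a-\sum_a\hat D_{0a}g_a(Ws_0)_a+\sum_a\xi_ac_a,\qquad c_a=(\hat D_{0a}-D_a)v_a-\hat D_{0a}(Ws_0)_a.\tag{B.11}$$

By (B.8), the vector $(\hat D_{0a}g_a)_a$ is dominated by $(C|g_a|)_a$. Lemma 2(b) bounds the first sum by $o_P(T^{1/6}\|g\|)=o_P(\sqrt T)$. The second sum is $O_P(\|g\|\|s_0\|)=o_P(\sqrt T)$.

For the third sum, $\|Ws_0\|_\infty\le C\sqrt M\|s_0\|_\infty=o_P(1)$. So $|c_a|\le o_P(1)(1+|v_a|)$, uniformly in $a$. The $c_a$ are functions of $(U,e,W)$. Given these variables, the sum is centered, with variance at most

$$o_P(1)\sum_a\sigma_a^2(1+v_a^2)=o_P(T).$$

We conclude that $G(\gamma_0)=\Lambda^\top v+o_P(\sqrt T)$.

**Step 3: The increment.** By (B.7),

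$$G(\gamma)-G(\gamma_0)=(\hat\Lambda-\hat\Lambda_0)^\top(v-Ws_0)-\hat\Lambda^\top W(s-s_0)-\hat\Lambda^\top W\tilde\Lambda\Delta.\tag{B.12}$$

The two blocks of $\hat\Lambda-\hat\Lambda_0$ are

$$-(S-S_0)Z\qquad\text{and}\qquad(\hat D-\hat D_0)RX-\hat D_0(S-S_0)X.$$

Since $\|RX\|_\infty\le C$, (B.4) and (B.8) show that each column of $h(\hat\Lambda-\hat\Lambda_0)/|\Delta|$ is dominated by

$$y_a=C\Big(1+\sum_bP_{ab}|Z_b|\Big).$$

By Cauchy–Schwarz, $y_a^2\le C(1+\sum_bP_{ab}|Z_b|^2)$. The right side has bounded expectation, as one sees by integrating over $U_a$ for $b\ne a$ and using $P_{aa}\le1$. Thus $\|y\|=O_P(\sqrt T)$, and Lemma 2(b) yields

$$\|\hat\Lambda-\hat\Lambda_0\|=O_P(\sqrt T|\Delta|/h),\qquad(\hat\Lambda-\hat\Lambda_0)^\top v=o_P(T^{2/3}|\Delta|/h)=o_P(T|\Delta|).$$

With (B.9), it follows that the first two terms of (B.12) are $o_P(T|\Delta|)$. Also, $|\Delta|/h\le\epsilon_n$, (B.9) and (B.10) give

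$$\|\hat\Lambda-\Lambda\|+\|\tilde\Lambda-\Lambda\|=o_P(\sqrt T).$$

So the last term of (B.12) is $-\Lambda^\top W\Lambda\Delta+o_P(T|\Delta|)$. This proves (B.6).

**Step 4: The roots.** The vectors $\Lambda_i^\top v_i$ are independent and centered. The Marcinkiewicz–Zygmund inequality, applied given $v_i$, shows that

$$E|\Lambda_i^\top v_i|^q\le CE\|v_i\|^q\le CE\|e_i\|^q\le Cm_i^{q/2}.$$

These bounds sum to at most $CTM^{q/2-1}=o(\omega_n^{q/2})$. By Lyapunov's theorem, $\omega_n^{-1/2}\Lambda^\top v\to N(0,\Omega_1)$ in distribution.

Parametrize the points near $\gamma_0$ with $|\theta|=1$ by $z=J^\top\Delta$, so that $\Delta=Jz+O(|z|^2)$. Since $\xi^X\theta_0=0$, we have $\Lambda\Delta=\Lambda Jz$. Hence (B.6) becomes

$$J^\top G(\gamma)=J^\top\Lambda^\top v-\omega_n(J^\top\Omega_0J)z+o_P(\sqrt T+T|z|).\tag{B.13}$$

With probability tending to one, $z^\top J^\top G<0$ on the whole sphere $|z|=T^{-2/5}$. By Brouwer's theorem, the continuous map $J^\top G$ then vanishes inside this sphere. At such a zero, (2.3) and $\theta^\top\theta_0>0$ give $G=0$. This proves (i).

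For (ii), choose $\epsilon_n\to0$ so slowly that $P(\hat\gamma\in\mathcal N)\to1$. Equation (B.13) gives first $\hat z=O_P(T^{-1/2})$, and then

$$\omega_n^{1/2}(\hat\gamma-\gamma_0)=\Omega_0^+\omega_n^{-1/2}\Lambda^\top v+o_P(1).\qquad∎$$

### B.3. Proof of Theorem 2

**(i)** The point $(\beta,\lambda\theta)$ is a root for the kernel $K$ exactly when $(\beta,\theta)$ is a root for $K(\lambda\,\cdot)$. It suffices to make (B.6) uniform over $\lambda$ in a compact subinterval of $(0,\infty)$ containing $1$. Lemma 1 holds simultaneously for these kernels, and its proof also gives

$$|\partial_\lambda S_{ab}|+h|\partial_\lambda\dot S_{ab}|\le CP_{ab}.$$

After adding $\lambda$ to the net, only (B.10) and the last sum in (B.11) need attention. For both, use

$$\sup_\lambda|F(\lambda)|\le|F(1)|+\int|\partial_\lambda F|\,d\lambda.$$

The derivatives $\partial_\lambda g$ and $\partial_\lambda s_0$ obey the same moment bounds as $g$ and $s_0$. So (B.10) holds with the supremum over $\lambda$ taken in each entry.

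The product rule, Lemma 2(a) for each $\lambda$, and Fubini's theorem give $|\partial_\lambda c_a|\le\mu(\lambda)(1+|v_a|)$ with $\int\mu\,d\lambda=o_P(1)$. Given $(U,e,W)$, the expectation of $\int|\sum_a\xi_a\partial_\lambda c_a|\,d\lambda$ is therefore $o_P(\sqrt T)$, as required.

**(ii)** Fix $\epsilon_n\to0$. We prove that, uniformly over $\lambda$ and over $|\Delta|\le\epsilon_n$ with $|\theta|=1$,

$$G(\gamma)=-\Lambda^\top W\Lambda\Delta+o_P\{T(h+|\Delta|)\}.\tag{B.14}$$

Then every consistent root has $\hat\gamma-\gamma_0=o_P(h)$, and part (i) applies.

The probability bound in Lemma 1 allows us to apply that lemma simultaneously at all points $\theta$ of a $T^{-3}$-net, with $X_a^\top\theta$ in place of $U_a$. As before, it suffices to work on the net. The proof of Lemma 2(a) allows the envelope to depend on $\theta$, so $\|Se\|_\infty+h\|\dot Se\|_\infty=o_P(h)$. Also $\|\tau\|_\infty\le C(h+|\Delta|)^2$.

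Let $F_b$ be a coordinate of $(\zeta_b,\eta(U_b))$, and let $F^\theta(u)=E[F_b\mid X_b^\top\theta=u]$. For $j=0,1$ and $t_b=(X_b^\top\theta-u)/h$, consider

$$\sum_b\frac{w_b}{h}\,t_b^jK(\lambda t_b)\{F_b-F^\theta(X_b^\top\theta)\}.$$

The terms are independent and centered. Their total variance is $O\{(Nh)^{-1}\}$, and each is at most $C(1+\|Z\|_\infty)/(nh)$ in absolute value. By (B.2) and (B.1), with a polynomially fine grid in $u$, these sums are uniformly $o_P(h)$. Consequently, uniformly,

$$(SF)_a=F^\theta(X_a^\top\theta)+o_P(1),\qquad(\dot SF)_a=\dot F^\theta(X_a^\top\theta)+o_P(1).$$

Extend the $F^\theta$ to a common interval with bounded second derivatives. As $\theta\to\theta_0$, they have subsequential $C^1$ limits by the Arzelà–Ascoli theorem. The identity $E[\{F_b-F^\theta(X_b^\top\theta)\}\phi(X_b^\top\theta)]=0$, for bounded continuous $\phi$, identifies every limit with $F^{\theta_0}$ on $\mathcal I$. It follows that $\|\tilde\Lambda-\Lambda\|_\infty=o_P(1)$ and

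$$\hat\Lambda=\Lambda+x+\big(0,\operatorname{diag}(\dot Se)RX\big),$$

where $x$ is a function of the covariates and $\|x\|_\infty=o_P(1)$. In view of (B.7), it remains to show that $\hat\Lambda^\top v=o_P\{T(h+|\Delta|)\}$.

We have $\Lambda^\top v=O_P(\sqrt T)$. The proof of Lemma 2(b) bounds $x^\top v$, and the terms pairing different subjects, by $o_P(T^{2/3})=o_P(Th)$. Finally, $\dot S_{ab}\ne0$ implies $|U_a-U_b|\le C(h+|\Delta|)$. The remaining terms therefore total at most

$$C(h+|\Delta|)\,h^{-2}\sum_{i(a)=i(b)}\frac{w_b|v_ae_b|}{h+|U_a-U_b|}.$$

The last sum has expectation $O(h^{-1}+T\log n/n)=o(Th^2)$. This proves (B.14). ∎

## Appendix C: Proof of Proposition 1

In all three examples the errors are i.i.d. standard normal.

**(a)** Take $d=0$, $p=2$, $m_i=W_i=1$, $\omega_n=n$, $h=n^{-1/5}$, $\eta(u)=u$ and $\theta_0=(1,0)^\top$. Let $X_a$ have density $f_0(x)=(2\pi)^{-1}(1-|x|^2)^{-1/2}$ on the unit disc. Every unit projection of $X_a$ is uniform on $[-1,1]$. Put

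$$\Gamma(\phi)=(-\sin\phi,\cos\phi)\,G(\cos\phi,\sin\phi).$$

This function has period $\pi$. By Lemma 1, applied on a net of directions, it is continuous with probability tending to one.

By (B.6), with probability tending to one,

$$\Gamma(n^{-2/5})<0<\Gamma(-n^{-2/5})=\Gamma(\pi-n^{-2/5}).$$

The intermediate value theorem and (2.3) give a root at angle at least $n^{-2/5}$ from both $\theta_0$ and $-\theta_0$.

**(b)** Take $d=p=1$, $X_a$ uniform on $[0,1]$, $\eta(u)=u^2$, and $Z_a=X_a^2+\xi_a$ with independent standard normal $\xi_a$. Let

$$m_i=m=\lfloor n^{0.24}\rfloor,\qquad h=n^{-0.17},\qquad W_i=m^{-1}(I+\mathbf 1\mathbf 1^\top).$$

The hypotheses of CLLW hold with $\omega_n=n$ and $q=6$. With $r=R\eta(X)$, the unique root at $\theta=\pm1$ satisfies

$$\hat\beta-\beta_0=\frac{(r+R\xi)^\top W(r+Re)}{(r+R\xi)^\top W(r+R\xi)}.$$

Lemma 1 gives $\|r\|_\infty\le Ch^2$ and, since $(P_{ab})$ is symmetric here, $\|R\|_{\rm op}\le C$. At distance more than $C_0h$ from the endpoints, $r_a=-h^2\{\int t^2K(t)\,dt+o_P(1)\}$ uniformly, by (B.2). Hence, with probability tending to one,

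$$r^\top Wr\ge\frac1T\Big(\sum_ar_a\Big)^2\ge cTh^4\asymp n^{0.56}.$$

Given $X$, the rest of the numerator is centered with variance $O(\|r\|^2+\operatorname{tr}W^2)=O(n)$. The denominator is positive and is $O_P(\|r\|^2+\operatorname{tr}W)=O_P(n)$. Thus $\sqrt n(\hat\beta-\beta_0)\to\infty$ in probability.

**(c)** Modify (a) by taking the density $f_0(x)+\psi(x_1)\chi(x_2)$ and the link $\eta(u)=u+\eta_1(u)$. Here $\chi$ is smooth and odd, with $c_0=2\int t\chi(t)\,dt\ne0$, and $\psi$ is continuous. Both vanish outside $[-1/2,1/2]$. The function $\eta_1\in C^2$ vanishes outside $[-1/4,1/4]$.

Scale these functions so that $|\psi\chi|\le f_0/2$ and $\dot\eta\ge1/2$. Every unit projection still has a smooth positive density on $[-1,1]$, while $E[X_{a2}\mid U_a=u]=c_0\psi(u)$.

Write $R_hf=f-h^{-1}K(\cdot/h)*f$. The operator $R_h^2:C^2\to L^1$ has norm at least $ch^2$. To see this, test it on a smooth cutoff times $h^2\cos(u/h)$, noting that $\int K(t)\cos t\,dt<1$. By the uniform boundedness principle, we may choose $\eta_1$ so that $h^{-9/4}\|R_h^2\eta_1\|_{L^1}$ is unbounded in $n$. By the same principle, we may then choose $\psi$ so that

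$$h^{-9/4}\int\psi\,\dot\eta\,R_h^2\eta_1\,du\quad\text{is unbounded in }n.\tag{C.1}$$

Lemma 1 gives

$$\|S_0\|_{\rm op}+h\|\dot S_0\|_{\rm op}\le C,\qquad \|S_0\|^2+h^2\|\dot S_0\|^2\le C/h,\qquad \sum_a|\dot S_{0,aa}|\le Ch^{-2}.$$

The second coordinate $G_2(\theta_0)$ is a quadratic polynomial in the Gaussian vector $e$. By these bounds, it differs from its value at $e=0$ by $O_P(\sqrt n)$. By (B.8) and a variance calculation given $U$, that value is

$$c_0\sum_aD_a(R_0\psi(U))_a(R_0\eta_1(U))_a+O_P(nh^3+\sqrt n\,h^2).$$

Only points with $|U_a|\le1/3$ contribute. There, (B.2) allows us to replace $R_0$ by $R_h$, with uniform errors $o_P(h)$ for $\psi$ and $o_P(h^3)$ for $\eta_1$. Since $R_h$ is self-adjoint, $\dot\eta$ is Lipschitz and $nh^3=o(\sqrt n)$, we obtain

$$G_2(\theta_0)=\frac{c_0n}{2}\int\psi\,\dot\eta\,R_h^2\eta_1\,du+O_P(\sqrt n).$$

By (C.1), along a subsequence, $|G_2(\theta_0)|\ge n^{11/20}$ with probability tending to one. On the other hand, Step 3 gives $G(\theta)-G(\theta_0)=O_P(n|\Delta|)$ on $\mathcal N$ without any smoothness of $\rho$. So no sequence of unit-length roots is $\sqrt n$-consistent. ∎
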